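# Prescribed-time synchronization of tunnel diode based chaotic oscillators with unknown components and unknown delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that two identical tunnel diode oscillators can be synchronized exactly, in all their variables and by a time $T$ chosen in advance, by measuring one voltage difference and injecting one current. The components and the diode characteristic need only be known through arbitrarily loose bounds. The coupling is a relay with a moving threshold, and its gain stays bounded. If the nonlinearity acts with delays of at most $\theta$, and a bound on the past voltage error is available, synchronization occurs by the time $\theta+T$. The coupling needs no bound on $\theta$, and the time $\theta$ itself cannot be guaranteed even with an exact model. Noise of size $\delta$ leaves an error of order $\delta$ after the same time, uniformly in the initial state. We also show, by an explicit solution, that the settling-time bound previously published for this circuit does not hold. All results are analytical.

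## I. INTRODUCTION

Electronic circuits have been a testing ground for chaos synchronization since the work of Pecora and Carroll [1], largely because of its use in communications [2]. A receiver cannot decode until it has locked, so one would like the error to vanish exactly, by a time that is independent of the initial state [3] and can be prescribed [4].

Real circuits make this difficult. Their components are known only approximately, few nodes are accessible, and signals travel with delays. These problems are pronounced in fast oscillators such as those built on tunnel diodes [5,6].

Louodop *et al.* [7] proposed an adaptive coupling for the tunnel diode circuit of Ref. [6], with and without delays. Their scheme acts on two equations of the response, uses the exact value of a circuit parameter, and requires the nonlinear term to have Lipschitz constant below one. Their settling-time bound grows quadratically with the initial error. As shown in Sec. II, the unmeasured variables need not in fact synchronize in finite time.

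Stronger general tools are available. Finite-time observers [8,9] converge exactly, but they use the exact model and correct the whole state. Prescribed-time output feedback tolerates uncertainty in strict-feedback-like systems, with gains that diverge at the terminal time [10]. Periodic delayed feedback avoids this divergence [11,12], and Zhang and Fridman [13] recently extended it to every controllable and observable linear system with known matrices. Unknown input or measurement delays have been treated for nilpotent matrices and a known delay bound [13,14]. When the model is uncertain or nonlinear, Ref. [14] requires the perturbation to be small and obtains exponential convergence. Adaptive control can identify parameters in finite time [15], and it gives stability or a finite noise gain over bounded families of linear plants [16–18], but the state convergence in those results is asymptotic.

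In this paper we obtain exact synchronization at a prescribed time when the linear network, the nonlinearity and the internal delays are all unknown, with no smallness condition. We use one measurement and one input. The gain stays bounded, the response to noise is linear, and the dependence of the settling time on the delay is optimal. To our knowledge, no earlier result combines these properties. The method does require the input, the measurement and the nonlinearity to share a node, so it does not cover all the linear plants of Ref. [13].

Several ingredients are borrowed. Reading a hidden signal from the mean output of a relay is the equivalent control method [19]. Using the measured variable as an input to the hidden dynamics follows Isidori [20]. Alternating observation with action is the act-and-wait idea [21], and cancelling the state of a fitted model is adaptive deadbeat control [22]. The block argument in Sec. IV comes from the decoding of recurrent sequences with outliers [23]. The new steps are a finite-step noise estimate for the deadbeat law, which needs no excitation, and the treatment of unknown delays as outliers.

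Section II presents the model. Section III constructs the coupling and treats the case without delay. Section IV deals with delays and with optimality, and Sec. V concludes.

## II. THE MODEL AND ITS PROPERTIES

In dimensionless form, the drive circuit is [7]

$$
\begin{aligned}
\dot x_1&=\alpha\,[x_2-x_1-rf(x_1(\tau-\theta))],\\
\dot x_2&=\beta\,(x_1-x_2+rx_3),\\
\dot x_3&=\gamma\,(E-x_2),
\end{aligned}\tag{1}
$$

where $\alpha,\beta,\gamma,r>0$ and $\theta\ge0$. The diode is described by $f(x)=a_1(x-b)^3-a_2(x-b)+a_3$ with $a_1,a_2>0$. The response $y$ is a copy of Eq. (1) with a term $\zeta u$ added to its first equation. Here $u$ is the injected current and $\zeta>0$.

We work with the wider class

$$
\dot x_1=c^T\xi+F\big(x_1(\tau-\theta_0),\dots,x_1(\tau-\theta_m)\big),\qquad
\dot\xi=A\xi+gx_1+\text{const},\tag{2}
$$

where $\xi\in\mathbb R^n$, $F$ is continuous, and $0=\theta_0\le\dots\le\theta_m=\theta$. This class also contains Chua's circuit. Initial histories on $[-\theta,0]$ are continuous.

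Write $e=y-x=(e_1,z)$ with $z\in\mathbb R^n$, and put $|e|=|e_1|+|z|$. Allowing for disturbances $w_1,w_2$ and measurement noise $\nu$, we have

$$
\dot e_1=c^Tz+d+\zeta u+w_1,\qquad
\dot z=Az+ge_1+w_2,\qquad
\tilde e=e_1+\nu .\tag{3}
$$

Here $d(\tau)$ is the difference between the values of $F$ in the response and in the drive. Only $\tilde e$ is measured. We make three assumptions.

**(H1)** The unknown model $\mu=(A,g,c,\zeta)$ lies in a known compact set $\mathcal P$. Throughout $\mathcal P$, $\zeta>0$, $(A,g)$ is controllable and $(c^T,A)$ is observable.

**(H2)** Along the drive orbit, and for every response signal,
$$|d(\tau)|\le\psi\Big(\max_{0\le i\le m}|e_1(\tau-\theta_i)|\Big).$$
The known function $\psi$ is continuous and nondecreasing, and $\psi(s)\le\ell s$ on $[0,1]$ for some $\ell$.

**(H3)** The signals $w_1,w_2,\nu$ are measurable and bounded in norm by an unknown $\delta\in[0,1]$.

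The matrix $A$ may be unstable. For the circuit (1), $n=2$ and

$$
A=\begin{pmatrix}-\beta&\beta r\\-\gamma&0\end{pmatrix},\qquad
g=\begin{pmatrix}\beta\\0\end{pmatrix},\qquad
c=\begin{pmatrix}\alpha\\0\end{pmatrix}.
$$

Since $\det[g,Ag]=-\beta^2\gamma$ and $\det[c,A^Tc]=\alpha^2\beta r$, (H1) holds when $\alpha,\beta,\gamma,r,\zeta$ range over any compact intervals of positive numbers. If the drive signal satisfies $|x_1-b|\le X$, then (H2) holds with

$$
\psi(s)=\alpha s+\alpha r\big[(a_2+3a_1X^2)s+3a_1Xs^2+a_1s^3\big],\tag{4}
$$

where every constant may be replaced by an upper bound. The size of $\ell$ is unrestricted. This matters because the values used in Ref. [7] give $r|f'(b)|\approx1.11$, above the Lipschitz bound assumed there.

The main difficulty is visible in Eq. (3). If a coupling holds $e_1=0$ and $\delta=0$, then $\dot z=Az$, and a nonzero $z$ never vanishes.

This is what happens in Ref. [7]. Denote the adaptive variable of that paper by $v$ and its gains by $k_L,p_L$. Its closed loop is

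$$
\begin{aligned}
\dot e_1&=\alpha\big[e_2-e_1-r(f(y_1)-f(x_1))-k_L\operatorname{sign}e_1-v\big],\\
\dot e_2&=\beta(-e_1-e_2+re_3),\qquad \dot e_3=-\gamma e_2,\\
\dot v&=\operatorname{sign}(v)\,(k_L|e_1|+ve_1-p_L).
\end{aligned}
$$

Here and below, $\operatorname{sign}0$ may take any value in $[-1,1]$, as is usual for relays [24]. Take initial data with $e_1=0$, $|v|<k_L/2$ and $0<Q<k_L^2/4$, where $Q=e_2^2+\beta re_3^2/\gamma$. While $e_1=0$, we have $\dot Q=-2\beta e_2^2$ and $|v|$ does not increase. Hence $|e_2-v|<k_L$, and the relay keeps $e_1$ at zero. The solution is

$$
e_1=0,\qquad z(\tau)=\mathrm e^{A\tau}z(0)\ne0,\qquad |v(\tau)|=\max\{|v(0)|-p_L\tau,\,0\}.
$$

The circuits therefore never synchronize exactly, contrary to Eq. (11) of Ref. [7]. The derivation of that bound uses $\operatorname{sign}(v)^2=1$, which fails once $v$ rests at zero.

## III. ADAPTIVE SYNCHRONIZATION

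To remove $z$, the coupling has to move $e_1$ away from zero on purpose. We first hold $e_1$ at zero and record the charge needed to do so. We then make $e_1$ follow a short pulse intended to cancel $z$, and repeat.

Below, $C$ denotes constants that depend only on $\mathcal P$, $\psi$, $m$ and the design parameters $h,J$. They do not depend on the initial data, the delays, $\delta$, or the parameters $\kappa,H_0$ of the relay.

### A. Design of the nonlinear controller

Let $\omega>0$ bound the moduli of the eigenvalues of $A$ over $\mathcal P$. Choose an integer $J\ge n$ and a length

$$0<h\le 1/(2n^2\omega).\tag{5}$$

Time is divided into frames of length $P=(J+1)h$, starting at $\tau_k=kP$. Frame $k$ consists of the *listening cells* $I_{k,j}=[\tau_k+jh,\tau_k+(j+1)h]$, $0\le j<J$, followed by one *pulse cell*.

Let $\varphi(t)=(1-t)(t,t^2,\dots,t^n)^T$. Define the $J\times n$ matrix $R_\mu$ and the $n\times n$ matrix $B_\mu$ by

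$$
(R_\mu z)_j=\frac1\zeta\int_{jh}^{(j+1)h}c^T\mathrm e^{At}z\,dt,\qquad
B_\mu=\int_0^h\mathrm e^{A(h-t)}g\,\varphi(t/h)^Tdt .
$$

Let $O_\mu$ consist of the first $n$ rows of $R_\mu$.

Both $O_\mu$ and $B_\mu$ are invertible, by the classical zero-counting argument of de la Vallée Poussin. By the Cayley–Hamilton theorem, any function $\chi(t)=\lambda^T\mathrm e^{At}\lambda'$ satisfies
$$|\chi^{(n)}|\le\sum_{i<n}\binom ni\omega^{n-i}|\chi^{(i)}|.$$
Suppose $\chi$ has $n$ distinct zeros in an interval of length $nh$. By Rolle's theorem each $\chi^{(i)}$ with $i<n$ has a zero there, so the maximum norms on that interval obey $\|\chi^{(i)}\|\le(nh)^{n-i}\|\chi^{(n)}\|$. Thus
$$\|\chi^{(n)}\|\le[(1+nh\omega)^n-1]\,\|\chi^{(n)}\|.$$
The bracket is less than one by Eq. (5), so $\chi\equiv0$.

If $O_\mu z=0$, then $c^T\mathrm e^{At}z$ vanishes inside each of $n$ consecutive cells. It therefore vanishes identically, and observability gives $z=0$.

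If $\lambda\neq0$, controllability shows that $\lambda^T\mathrm e^{A(h-t)}g$ is not identically zero, so it has at most $n-1$ zeros in $[0,h]$. Some polynomial of degree less than $n$ then has the same sign pattern. Multiplied by $t(h-t)$, this polynomial has the form $\varphi(t/h)^Tp$, and $\lambda^TB_\mu p>0$. Hence $B_\mu$ is invertible.

We may now define

$$M_\mu=O_\mu\mathrm e^{AP}O_\mu^{-1},\qquad N_\mu=O_\mu B_\mu .$$

By compactness, $O_\mu$, $M_\mu$, $N_\mu$ and their inverses are bounded on $\mathcal P$.

The coupling is the relay

$$u=-\kappa\,G(\tau)\operatorname{sign}\big(\tilde e-\rho(\tau)\big).\tag{6}$$

The threshold $\rho$ is zero in the listening cells, where we record the charges

$$q_{k,j}=-\int_{I_{k,j}}u\,d\tau,\qquad q_k=(q_{k,0},\dots,q_{k,J-1})^T .$$

From $q_k$ we form a vector $s_k\in\mathbb R^n$. Without delays we simply take $J=n$ and $s_k=q_k$. We then choose a model that best explains the last $2n$ frames, and compute the pulse that would cancel the error in that model:

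$$
\hat\mu_k\in\operatorname*{arg\,min}_{\mu'\in\mathcal P}\;\max_{\max(0,k-2n)\le j<k}|s_{j+1}-M_{\mu'}s_j-N_{\mu'}p_j|,\qquad
p_k=-N_{\hat\mu_k}^{-1}M_{\hat\mu_k}s_k .\tag{7}
$$

Any minimizer will do, and $\hat\mu_0\in\mathcal P$ is arbitrary. In the pulse cell we set

$$\rho(\tau_k+Jh+t)=\varphi(t/h)^Tp_k,\qquad 0\le t\le h,\tag{8}$$

so that $\rho$ is continuous. Finally,

$$G=H+\psi(H),\qquad H(\tau)=H_0+\sup_{0\le t\le\tau}|\tilde e(t)|+\max_k|q_k| .\tag{9}$$

Here $H_0\ge1$, and the maximum runs over the vectors $q_k$ completed by time $\tau$ (it is zero if there are none). The constant $\kappa$ is fixed in Eq. (13).

The Appendix shows that solutions exist and extend to all $\tau\ge0$. The estimates below hold for every solution.

### B. Main results

The following steps use only $J\ge n$ and $|s_k|\le C|q_k|$. They allow delays, so that Sec. IV can reuse them.

Put $\sigma=e_1-\rho$ and $z_k=z(\tau_k)$. Let $\tau_*=0$ if $|e_1|\le H_0$ on $[-\theta,0]$, and let $\tau_*=\theta$ otherwise. Since $|e_1|\le|\tilde e|+1$, we have $|e_1(t)|\le H(\tau)$ for $0\le t\le\tau$, and $|d(t)|\le\psi(H(\tau))$ for $\tau_*\le t\le\tau$.

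*Step 1: what the charges measure.* Integrating the first of Eqs. (3) over a cell gives
$$\zeta q_{k,j}=\int_{I_{k,j}}(c^Tz+d+w_1)\,d\tau-e_1\big|_{\tau_k+jh}^{\tau_k+(j+1)h}.$$
Let $\eta_k$ be the maximum of $|e_1|$ over the listening cells of frame $k$. Variation of constants in the equation for $z$ yields

$$|q_{k,j}-(R_\mu z_k)_j|\le C\Big(\eta_k+\delta+\max_{I_{k,j}}|d|\Big),\tag{10}$$

$$|z_{k+1}-\mathrm e^{AP}z_k-B_\mu p_k|\le C\Big(\delta+\max_{[\tau_k,\tau_{k+1}]}|\sigma|\Big).\tag{11}$$

Neither estimate assumes that $e_1$ already follows $\rho$.

*Step 2: the relay locks within two frames.* Let $\tau_l$ be the first frame boundary with $\tau_l\ge\tau_*$. Take $k\ge l$ and $\tau\in[\tau_{k+1},\tau_{k+2}]$. Equation (10) and the invertibility of $O_\mu$ give $|z_k|\le CG(\tau)$. Equation (3) then gives $|z(\tau)|\le CG(\tau)$.

Moreover $|p_j|\le C|q_j|$ for every $j$, so $|\rho|+|\dot\rho|\le CH$. Hence there is $C_0\ge1$, independent of $\kappa$, such that

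$$|\sigma|\le C_0G,\qquad|\dot\sigma-\zeta u|\le C_0G\tag{12}$$

for $\tau\ge\tau_{l+1}$, the second bound holding almost everywhere. Since $G\ge1$, we may choose $C_0$ so that Eq. (12) also holds whenever $\tau\ge\tau_*$ and $|z(\tau)|\le1$. We fix

$$\kappa=C_0\,(1+1/P)\big/\min_{\mathcal P}\zeta .\tag{13}$$

When $|\sigma|>\delta$, the argument $\sigma+\nu$ of the relay has the sign of $\sigma$. Because $G$ is nondecreasing, for $\tau\ge\tau_{l+1}$ we then have
$$\frac{d|\sigma|}{d\tau}\le-\frac{C_0G(\tau)}P\le-\frac{C_0G(\tau_{l+1})}P .$$
Together with $|\sigma(\tau_{l+1})|\le C_0G(\tau_{l+1})$, this gives

$$|\sigma(\tau)|\le\delta\qquad\text{for all }\tau\ge\tau_{l+2}.\tag{14}$$

*Step 3: the fitted pulses succeed after finitely many frames.* Write $L_\mu=[M_\mu\ \ N_\mu]$ and $\phi_j=(s_j,p_j)\in\mathbb R^{2n}$. Suppose that the true model satisfies

$$|s_{j+1}-L_\mu\phi_j|\le\epsilon\qquad\text{for all }j\ge k_0 .\tag{15}$$

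Fix $i\ge k_0+2n$. For $i\le k\le i+2n$, put $D_k=L_\mu-L_{\hat\mu_k}$. The window used to choose $\hat\mu_k$ lies in the range of Eq. (15) and contains $i,\dots,k-1$. On that window $\hat\mu_k$ fits at least as well as $\mu$. Also $L_{\hat\mu_k}\phi_k=0$ by the choice of $p_k$. Therefore

$$|D_k\phi_j|\le2\epsilon\quad(i\le j<k),\qquad|D_k\phi_k|\ge|s_{k+1}|-\epsilon .\tag{16}$$

Since $|p_j|\le C|s_j|$, Eq. (15) gives $|s_{j+1}|\le C|s_j|+\epsilon$. Iterating at most $2n$ times, we find a constant $\Gamma\ge1$, of the same kind as $C$, such that

$$\max\{|s_j|,\,|D_k\phi_j|\}\le\Gamma\,(|s_{k+1}|+\epsilon)\qquad(k<j\le i+2n+1).\tag{17}$$

The $2n+1$ vectors $\phi_i,\dots,\phi_{i+2n}$ satisfy a nontrivial relation $\sum_j\lambda_j\phi_j=0$. Let $\Lambda=1+2\Gamma$, and choose $k$ to maximize $|\lambda_k|\Lambda^k$. Then $\lambda_k\ne0$ and $|\lambda_j|\le\Lambda^{k-j}|\lambda_k|$, so

$$\sum_{j<k}|\lambda_j|\le2n\Lambda^{2n}|\lambda_k|,\qquad\sum_{j>k}|\lambda_j|\le\frac{|\lambda_k|}{2\Gamma}.$$

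Apply $D_k$ to the relation and divide by $|\lambda_k|$. Equations (16) and (17) give

$$|s_{k+1}|-\epsilon\le4n\Lambda^{2n}\epsilon+\tfrac12\,(|s_{k+1}|+\epsilon).$$

Thus $|s_{k+1}|\le(8n\Lambda^{2n}+3)\epsilon$, and Eq. (17) gives $|s_{i+2n+1}|\le C\epsilon$. Since $i\ge k_0+2n$ was arbitrary,

$$|s_k|\le C\epsilon\qquad\text{for all }k\ge k_0+4n+1.\tag{18}$$

This bound does not involve the size of the earlier $s_j$. Nor does it require $\hat\mu_k$ to approach $\mu$.

*Step 4: settling.* Suppose that, for some $k_0\ge l+2$,

$$|s_k-O_\mu z_k|\le C\delta\qquad\text{for all }k\ge k_0 .\tag{19}$$

Equations (11) and (14) then give Eq. (15) with $\epsilon=C\delta$. By Eqs. (18) and (19), $|z_k|+|p_k|\le C\delta$ for $k\ge k_0+4n+1$. In these frames $|e_1|\le|\rho|+\delta\le C\delta$, and Eq. (3) bounds $z$ between the frame boundaries. Hence

$$|e(\tau)|\le C\delta\qquad\text{for all }\tau\ge\tau_s:=\tau_{k_0}+(4n+1)P.\tag{20}$$

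In particular $e$ is bounded on $[-\theta,\infty)$. So are $d$, the charges [by Eq. (10)], and therefore the gain $\kappa G$.

*Step 5: stability.* Still assuming Eq. (19), let
$$W_0=\delta+|z(0)|+\max_{[-\theta,0]}|e_1|<1,\qquad W(\tau)=\max\Big\{W_0,\ \max_{[0,\tau]}|e|\Big\}.$$
Then $\tau_*=0$. As long as $W\le1$, Eq. (12) holds from $\tau=0$, so $|\sigma|\le W_0$.

In the listening cells of frame $k$ we thus have $|e_1|\le W_0$ and $|d|\le\ell W(\tau_k)$. Equation (10) gives $|p_k|\le CW(\tau_k)$, and so $W\le CW(\tau_k)$ throughout the frame. Combining this with Eq. (20), we obtain

$$\sup_{\tau\ge0}|e(\tau)|\le C^{1+\tau_s/P}\,W_0\tag{21}$$

whenever the right-hand side is less than one.

It remains to verify Eq. (19). Without delays, $l=0$. By Eq. (14), $|e_1|\le\delta$ and $|d|\le\ell\delta$ in the listening cells of every frame $k\ge2$. Since $s_k=q_k$, Eq. (10) gives Eq. (19) with $k_0=2$. We have proved the following result.

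**Theorem 1.** *Assume (H1)–(H3) with no delays, and let $T>0$. Take $J=n$, and choose $h$ satisfying Eq. (5) and $(4n+3)P\le T$. Under the coupling (6)–(9), for every initial state,*
$$|y(\tau)-x(\tau)|\le C\delta\qquad\text{for all }\tau\ge T,$$
*and the gain is bounded along each solution. For $\delta=0$, the synchronized state is Lyapunov stable and $y(\tau)=x(\tau)$ for all $\tau\ge T$.*

### C. Application to the circuit

For Eq. (1), the eigenvalues of $A$ have modulus at most $\max\{\beta,\sqrt{\beta\gamma r}\}$. Reference [7] uses $\beta=1/3.35$ and $\beta\gamma r=1$. For any set $\mathcal P$ on which $\beta\le2$ and $\beta\gamma r\le4$, every $h\le1/16$ is admissible. The settling time is then at most $33h$, whatever the initial state.

Two imperfections are covered by $\delta$. A small mismatch between the circuits, evaluated along a bounded drive orbit, is a disturbance $(w_1,w_2)$. Also, the proof uses the relay law only where $|\sigma|>\delta$. The sign function may therefore be replaced by a continuous saturation of width $\delta'$, with $\delta+\delta'\le1$ taking the place of $\delta$.

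The order $\delta$ of the residual error cannot be improved. Shifting $z$ by a constant vector $\Delta$ leaves the measurement unchanged if $w_1=-c^T\Delta$ and $w_2=-A\Delta$, and these disturbances are admissible for some $|\Delta|$ proportional to $\delta$.

## IV. PRESCRIBED-TIME TIME-DELAY SYNCHRONIZATION

### A. Systems with internal delays

#### 1. Synchronization analysis

With delays, each pulse returns through $d$ as an echo and corrupts later charges. We do not know when the echoes arrive, but they are short and affect only a few cells in each frame. We can therefore remove them as outliers. Only the number $m$ of delays, or an upper bound for it, has to be known.

Take $J=2n(4m+1)$. For $v\in\mathbb R^J$, let $[v]_a$ be the largest modulus left after deleting the $a$ entries of largest modulus. Deleting the union of two exceptional sets shows that
$$[v+v']_{a+a'}\le[v]_a+[v']_{a'}.$$

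Let $\mathcal S=\{R_{\mu'}z:\mu'\in\mathcal P,\ z\in\mathbb R^n\}$ be the set of echo-free charge sequences. It contains $0$. It is closed, because $\mathcal P$ is compact and $|z|\le C|R_{\mu'}z|$.

By the Cayley–Hamilton theorem, the entries of $R_\mu z$ obey the linear recurrence given by the characteristic polynomial of $\mathrm e^{Ah}$. For $v,v'\in\mathcal S$, the difference $v-v'$ therefore obeys the recurrence of order $2n$ given by the product of two such polynomials. This product is monic, its coefficients are uniformly bounded, and its constant term is uniformly bounded away from zero. Running the recurrence forward and backward, we can bound all $J$ entries by $C$ times the largest of any $2n$ consecutive ones.

Among the $4m+1$ disjoint blocks of length $2n$, at least one avoids any $4m$ deleted entries. Hence

$$|v-v'|\le C\,[v-v']_{4m}\qquad(v,v'\in\mathcal S).\tag{22}$$

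We now define

$$\hat q_k\in\operatorname*{arg\,min}_{v\in\mathcal S}\,[q_k-v]_{2m},\qquad s_k=\text{the first $n$ entries of }\hat q_k .\tag{23}$$

The minimum is attained. Indeed, any $v$ that fits at least as well as $0$ has $[v]_{4m}\le2|q_k|$, and so lies in a bounded set by Eq. (22).

For every $v\in\mathcal S$, minimality and Eq. (22) give

$$|\hat q_k-v|\le C\big([\hat q_k-q_k]_{2m}+[q_k-v]_{2m}\big)\le2C\,[q_k-v]_{2m}.\tag{24}$$

Taking $v=0$ yields $|s_k|\le C|q_k|$, so the steps of Sec. III B apply.

Let $\tau_{k_0}$ be the first frame boundary with $\tau_{k_0}\ge\tau_{l+2}+\theta$. Then $\tau_{k_0}\le\tau_*+\theta+4P$. For $\tau\ge\tau_{k_0}$, Eq. (14) shows that $|e_1(\tau-\theta_i)|\le\delta$ unless $\tau-\theta_i$ lies in the interior of a pulse cell.

For $i=0$ this exception never occurs in a listening cell. For each $i\ge1$, the exceptional times form, modulo $P$, one open arc of length $h$. Such an arc meets at most two cells. Thus $|d|\le\ell\delta$ on all but at most $2m$ listening cells of each frame $k\ge k_0$, whatever the values of the delays.

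Since $\eta_k\le\delta$, Eq. (10) gives $[q_k-R_\mu z_k]_{2m}\le C\delta$. Equation (24) with $v=R_\mu z_k$ now yields Eq. (19). By Eq. (20),
$$\tau_s\le\tau_*+\theta+(4n+5)P .$$
This proves our main result.

**Theorem 2.** *Assume (H1)–(H3) and let $T>0$. Take $J=2n(4m+1)$, and choose $h$ satisfying Eq. (5) and $(4n+5)P\le T$. Use the coupling (6)–(9) with $s_k$ given by Eq. (23); it does not depend on the values of the delays. For all delays, and all initial data with $|e_1|\le H_0$ on $[-\theta,0]$,*
$$|y(\tau)-x(\tau)|\le C\delta\qquad\text{for all }\tau\ge\theta+T .$$
*For arbitrary initial data, the same bound holds for $\tau\ge2\theta+T$. The constant $C$ is independent of the delays, of $H_0$ and of the initial data. The gain is bounded along each solution. For $\delta=0$, synchronization is exact from these times on, and the synchronized state is Lyapunov stable.*

The bound $H_0$ concerns only the measured voltage. It can be supplied by a peak detector that runs before the coupling is switched on. No bound on $z(0)$ is needed. For the circuit (1), $J=20$ and the settling time is at most $\theta+273h$.

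#### 2. Optimality of the settling time

Consider Eq. (1) with $\theta>0$ and $\delta=0$. Allow any coupling that determines $u(\tau)$ from the signals $x_1,y_1$ on $[0,\tau]$ and a bound $H_0$ on the history. It may use the exact parameters, $f$ and $\theta$.

Choose $Y$ with $f'(Y)\ne0$, and let $y$ be a response with constant history $y_1=Y$. Put
$$(\Delta_2,\Delta_3)^T(\tau)=\mathrm e^{A(\tau-\theta)}(0,\epsilon)^T .$$
For small $\epsilon\neq0$, local inversion of $f$ defines a second history $\bar y_1$, close to $Y$, by

$$f\big(\bar y_1(\tau-\theta)\big)=f(Y)+\Delta_2(\tau)/r,\qquad0\le\tau\le\theta .$$

Since $\Delta_2(\theta)=0$, we have $\bar y_1(0)=Y$. We use the same $H_0$ for both histories.

On $[0,\theta]$, the function $\bar y=y+(0,\Delta_2,\Delta_3)$ solves the response equations with the second history and the same input $u$, because the two extra terms in the first equation cancel. The coupling sees identical signals in the two cases, so $\bar y$ is also a closed-loop solution. However, $\bar y(\tau)\ne y(\tau)$ for every $\tau\in[0,\theta]$, so they cannot both equal $x(\tau)$.

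**Theorem 3.** *No such coupling can guarantee synchronization by the time $\theta$. With Theorem 2, the infimum of the guaranteed settling times is therefore exactly $\theta$, whether or not the model and the delay are known.*

The argument is unchanged if the coupling may act on all three equations.

### B. Multi-delayed systems

Suppose that, in addition to the internal delays, the drive signal reaches the response after a constant time $\vartheta$. We start the coupling once the signal has arrived and, as in Ref. [7], define the error as $y(\tau)-x(\tau-\vartheta)$.

Equation (2) is autonomous, so $x(\tau-\vartheta)$ is itself a drive orbit and Theorem 2 applies to it. For $\delta=0$ and an error history bounded by $H_0$,

$$y(\tau)=x(\tau-\vartheta)\qquad\text{for all }\tau\ge\theta+T .$$

The transmission delay may be unknown and arbitrarily large. In Ref. [7], synchronization was observed only for very small $\vartheta$.

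### C. Circuits with no prior bounds

The prior bounds can be dropped if the settling time need only be finite. Consider Eq. (1) with $\delta=0$ and a bounded drive signal. Run the coupling of Theorem 2 in stages $j=1,2,\dots$, restarting it at each stage. Stage $j$ lasts for a time $3j+1$ and is designed for

$$\alpha,\beta,\gamma,r,\zeta\in[1/j,\,j],\qquad\psi(s)=j(s+s^3),\qquad m=H_0=T=1 .$$

The Appendix shows that solutions also exist through the stages in which these bounds are wrong.

By Eq. (4), from some stage $j$ onward (H1) and (H2) hold and $j\ge\theta$. In that stage the error vanishes after a time $2\theta+1$, and hence during at least its last $\theta$ time units. Equation (21) with $W_0=0$ keeps it at zero in all later stages.

**Corollary.** *A single coupling, containing no information about the circuit, synchronizes every identical pair of oscillators (1) with a bounded drive signal in finite time, for all parameter values, delays and initial data.*

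## V. CONCLUSIONS

We have constructed a coupling that synchronizes all the variables of two tunnel diode oscillators at a prescribed time, using one voltage and one current. It needs only rough bounds on the circuit and none on the delays. Given a bound on the past voltage error, its settling time exceeds the unavoidable value $\theta$ by as little as desired, and perturbations leave an error proportional to their size.

Exact equality requires identical circuits and an ideal relay. We have treated the finite-dimensional minimizations (7) and (23) as instantaneous. The constants $\kappa$ and $C$ have not been optimized, and they can be very large when $T$ is small or $\mathcal P$ is wide. We have not determined whether the time $2\theta$, obtained without a bound on the history, can be reduced.

## Appendix: Existence and continuation of solutions

We proceed one cell at a time. On a given cell, the threshold $\rho$ and the charges entering $H$ are already fixed.

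*A priori bound.* Let $H_-=\max_{[-\theta,0]}|e_1|$. Then $|d|\le\psi(H)+\psi(H_-)$. Since $\zeta\kappa\ge1$, the relay outweighs the term $\psi(H)$ whenever $|\sigma|>2$. Thus, with a constant $C'$ that may depend on the cell,

$$\frac{d|\sigma|}{d\tau}\le C'(1+|\sigma|+|z|)\quad\text{if }|\sigma|>2,\qquad|\dot z|\le C'(1+|\sigma|+|z|).\tag{A1}$$

Gronwall's inequality, applied to $\max\{|\sigma|,2\}+|z|$, bounds $e$ on the cell. It therefore also bounds $H$, $u$ and $\dot e$. No solution escapes in finite time.

*Existence.* Replace $\operatorname{sign}s$ by $\max\{-1,\min\{1,is\}\}$, for $i=1,2,\dots$. The right-hand side is then measurable in time, continuous in the past trajectory for the maximum norm, and bounded on bounded sets. Under these conditions, the Carathéodory theorem for retarded equations [25] gives a local solution. The bound (A1) holds uniformly in $i$, so these solutions cover the cell and are uniformly Lipschitz.

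Along a subsequence, the errors converge uniformly, and so do $H$ and $d$. The saturation outputs converge weak-$*$ in $L^\infty$ to a function with values in $[-1,1]$. Wherever the limiting value of $\tilde e-\rho$ is nonzero, they converge pointwise to its sign. Passing to the limit in the integral form of Eq. (3) gives a solution with the relay (6). The same construction continues any solution from any time.

*The stages of Sec. IV C.* Here Eq. (A1) holds even if the design bounds are wrong, because the relay never increases $|\sigma|$ when $\delta=0$. For $\theta=0$, the inequality $f'\ge-a_2$ gives $d\operatorname{sign}\sigma\le\alpha ra_2|\sigma|+C'$ on each cell. For $\theta>0$, we subdivide the cell into intervals of length at most $\theta$. On each of them the delayed term is a bounded function that has already been determined.
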